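\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\def\C{\mathbf C}
\def\PP{\mathbf P}
\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\def\FF{\mathbf F}
\def\abs#1{\left|#1\right|}
\def\norm#1{\left\|#1\right\|}
\let\eps\varepsilon
\let\phi\varphi

\title[Iterated preimages and logarithmic equidistribution]
{Iterated preimages and logarithmic equidistribution on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be the $d$-th power map of $\PP^n$ over a number field, and let $a$ be
any point of the torus. This article proves:

1) An equidistribution theorem for the sets $f^{-k}(a)$, valid at every place for
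test functions with logarithmic singularities along an \emph{arbitrary} divisor,
as $k$ avoids a set having $O((\log K)^2)$ elements up to $K$. This yields a
formula of Szpiro--Tucker type for the height of any hypersurface;

2) A gap principle for the approximation of a divisor by division points, on
which the first result rests;

3) Two applications to integral points in backward orbits. One of them
establishes Ih's conjecture, for torsion points of order dividing a power of $d$,
for a class of divisors that may meet the compact torus in a hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $F$ and integers $n\geq1$, $d\geq2$. Let $f$ be the endomorphism
of $\PP^n_F$ that raises each homogeneous coordinate to the $d$-th power. It
preserves the torus $G=\mathbf G_m^n$, with coordinates $X_1,\dots,X_n$, and its
canonical height is the Weil height $h$.

For a place $v$ of $F$, let $\C_v$ be the corresponding complete algebraically
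closed field, with the absolute value that extends the usual real or $p$-adic one
on $\Q$. We fix an embedding $\overline F\subset\C_v$ and put
$n_v=[F_v:\Q_v]/[F:\Q]$. The canonical measure $\mu_v$ of $f$ is the Haar
probability measure of the compact torus if $v$ is archimedean, and the Dirac mass
at the Gauss point of the Berkovich space otherwise. The \emph{Mahler measure} of
a nonzero polynomial $P\in\C_v[X_1,\dots,X_n]$ is
\[ m_v(P)=\int\log\abs P_v\,d\mu_v. \]
If $D$ is an effective divisor on $\PP^n_F$ with affine equation $P$, then
\[ h(D)=\sum_v n_v\,m_v(P). \]
This number is nonnegative, and it vanishes only when $D\cap G$ is a union of
torsion cosets \cite{Zhang}. Put
$g_D=\deg(D)\log\max(1,\abs{X_1}_v,\dots,\abs{X_n}_v)-\log\abs P_v$.
A function $\phi$ on the $v$-adic analytic space of $\PP^n$ has \emph{at most
logarithmic singularities along $D$} if it is continuous off $D$ and satisfies
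$\phi=O(1+\abs{g_D})$.

The Galois orbits of a generic sequence of points whose heights tend to $0$
equidistribute towards $\mu_v$ \cite{Yuan}. Chambert-Loir and Thuillier
\cite[th.~1.2]{CT} showed that one may use test functions with logarithmic
singularities along $D$ when $h(D)=0$. By an example of Autissier
\cite{Autissier}, this hypothesis cannot be dropped for general small points. On
the projective line, however, Szpiro and Tucker \cite{ST} deduced from Roth's
theorem that it is superfluous for averages over iterated preimages or over
periodic points. Chambert-Loir and Thuillier asked for an extension of this result
to higher dimension \cite[\S1, comment~4]{CT}.

We study their question for the iterated preimages of $f$. The base point has to
lie outside the coordinate hyperplanes, which are totally invariant. So let
$a\in G(F)$, and for $N\geq1$ put
\[
 \Gamma_N=\{x\in G(\overline F):x^N=a\},\qquad
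 \sigma_{N,v}(P)=\frac1{N^n}\sum_{\substack{x\in\Gamma_N\\P(x)\neq0}}\log\abs{P(x)}_v .
\]
Thus $f^{-k}(a)=\Gamma_{d^k}$.

\begin{theo}\label{theo.main}
Let $a$ be any point of $G(F)$.
\begin{enumerate}
\item For every nonzero $P\in F[X_1,\dots,X_n]$ and every place $v$,
\[ \sum_{k=1}^K\abs{\sigma_{d^k,v}(P)-m_v(P)}=O(\log K)\qquad(K\to\infty). \]
\item There is a set $\mathcal E$ of positive integers, with at most
$(\log(K+1))^2$ elements in $[1,K]$ for each $K$, that has the following
property. For every effective divisor $D$ on $\PP^n_F$, every place $v$ and every
function $\phi$ with at most logarithmic singularities along $D$,
\[
 \lim_{\substack{k\to\infty\\k\notin\mathcal E}}\ \frac1{d^{kn}}
 \sum_{x\in f^{-k}(a)\setminus D}\phi(x)=\int\phi\,d\mu_v .
\]
\end{enumerate}
\end{theo}

Nothing is assumed about the height of $D$, or about its intersection with the
support of $\mu_v$. The following comments describe the consequences and the
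limits of this statement.

\medskip
1) Let $S$ be a finite set of places outside which $m_v(P)=0$. Assertion a) gives
\[
 h(D)=\frac1K\sum_{k=1}^K\sum_{v\in S}n_v\,\sigma_{d^k,v}(P)+O\Big(\frac{\log K}K\Big).
\]
This is the formula of Szpiro and Tucker for hypersurfaces of any dimension, with
the limit taken in the sense of Ces\`aro.

\medskip
2) For $a=1$, Dimitrov \cite{Dimitrov} proved that the archimedean averages
$\sigma_{N,v}(P)$ converge along all integers $N$. Galois orbits of torsion points
were treated by Dimitrov and Habegger \cite{DH} when $P$ is essentially atoral.
Habegger \cite{Habegger} and Cheng \cite{Cheng} bound the number of torsion points
that come very close to a divisor. For torsion points of abelian varieties, see
de Jong, Laga and Shokrieh \cite{dJLS}.

The case $a=1$ has a special feature. Each of the $N^n$ points of $\Gamma_N$ has
degree at most $N$, so Liouville's inequality makes any single term of
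$\sigma_{N,v}(P)$ negligible once $n\geq2$. If the coordinates of $a$ are
multiplicatively independent, the points of $\Gamma_N$ have degree comparable to
$N^n$. Liouville's inequality then gives only $\abs{P(x)}_v\geq\exp(-CN^n)$, and
one point in each fibre could spoil the limit. For such $a$ and for $n\geq2$, we
know of no earlier result that gives convergence for general $P$, even along a
subsequence of the iterates.

\medskip
3) It is in this last case that our results are the most precise.

\begin{theo}\label{theo.indep}
Assume that the coordinates of $a$ are multiplicatively independent. Let $v$ be a
place and let $P\in\C_v[X_1,\dots,X_n]$ be a nonzero polynomial with $s$ terms.
There are $\theta>0$ and $B>0$, depending only on $n$ and $s$, such that for every
large $K$, all but at most $B$ of the integers $k\in[K,2K]$ satisfy, with $N=d^k$,
\[
 \min_{x\in\Gamma_N}\abs{P(x)}_v\geq\exp(-N^{1-\theta})
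 \quad\text{and}\quad
 \sigma_{N,v}(P)=m_v(P)+O(N^{-\theta}).
\]
\end{theo}

4) Let $S$ be a finite set of places containing the archimedean ones. We call an
algebraic number an $S$-unit if it is a unit at all places not above $S$.
Conjectures of Ih \cite{BIR}, Sookdeo \cite{Sookdeo} and Grant--Ih \cite{GI}
predict that torsion points, iterated preimages and division points are rarely
integral with respect to a divisor of positive height.

\begin{coro}\label{coro.int}
Assume that the coordinates of $a$ are multiplicatively independent and that
$h(D)>0$. Only $O(\log K)$ integers $k\leq K$ have the property that $P(x)$ is an
$S$-unit for some $x\in f^{-k}(a)$.
\end{coro}

5) For the backward orbit of $1$ and for certain divisors, an unrelated argument
gives a statement with no exceptional iterates.

\begin{theo}\label{theo.ih}
Let $P\in\Z[X_1,\dots,X_n]$ define a nonzero reduced divisor on $G_\Q$. Suppose
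that $P\equiv R^\ell\pmod{\ell^2}$ for a prime $\ell\nmid d$ and a polynomial
$R\in\Z[X_1,\dots,X_n]$ that is nonzero modulo $\ell$. For every finite set $S$ of
places of $\Q$, the points $\zeta\in\bigcup_kf^{-k}(1)$ at which $P(\zeta)$ is an
$S$-unit lie in a finite union of proper torsion cosets.
\end{theo}

For odd $d$, an example is
$P=X^2Y^2\big((X+X^{-1}+Y+Y^{-1})^2+4(X+X^{-1})-4\big)$. The second factor is real
on the compact torus and changes sign there, so $P$ vanishes along a real curve.

\medskip
6) These results fall short of a complete answer to the question of Chambert-Loir
and Thuillier. They concern power maps only, and we do not prove that $\mathcal E$
can be taken empty, although we expect this. Any proof would have to use the
algebraicity of $D$ more seriously than we do: the exceptions allowed in
Theorem~\ref{theo.indep} do occur for some polynomials with complex coefficients.

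\bigskip
The proof of Theorem~\ref{theo.main} does not rule out one very good approximation
to $D$. It shows that many such approximations cannot occur in nearby fibres.

\begin{theo}\label{theo.gap}
For all $n\geq1$ and $s\geq2$ there are an integer $M$ and a real number
$\kappa\in(0,1)$ with the following property. Let $a\in G(F)$, let $v$ be a place,
and let $P\in\C_v[X_1,\dots,X_n]$ have exactly $s$ terms. Denote by $\mathcal N$
the set of nonzero differences of exponents of $P$. Let $N$ be large enough in
terms of $a$, $v$ and $P$. Suppose that integers $e_1,\dots,e_M\in[1,N^\kappa]$ and
points $x_1,\dots,x_M\in G(\C_v)$ satisfy
\[ x_i^N=a^{e_i}\quad\text{for all }i,\qquad
   x_i^\nu\neq x_j^\nu\quad\text{for all }i\neq j\text{ and }\nu\in\mathcal N. \]
Then $\max_i\abs{P(x_i)}_v\geq\exp(-N^{1-\kappa})$.
\end{theo}

The individual points $x_i$ may have degree $N^n$. We show that the tuple
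$(x_1,\dots,x_M)$ nevertheless lies in a monomial family with only $n+2$
parameters, whose complexity is smaller than $N$ by a power of $N$. By the theorem
of Evertse, Schlickewei and Schmidt, no nondegenerate member of this family lies
on $D^M$. The arithmetic Nullstellensatz converts this into an inequality. The idea
of playing several approximations against one another comes from \cite{Dimitrov}.
Compressing the exponents of roots of unity by Dirichlet's theorem is a known
device; see \cite{DH,Cheng} for related uses.

Section~\ref{sec.reminders} collects the tools. Section~\ref{sec.sums} reduces the
convergence of the averages to a pointwise lower bound. Theorem~\ref{theo.gap} is
proved in Section~\ref{sec.gap}, and Theorems~\ref{theo.main} and~\ref{theo.indep}
in Section~\ref{sec.equi}. Section~\ref{sec.int} deals with integral points, and
Section~\ref{sec.non} gives the examples announced in comment~6.

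\section{Reminders on Mahler measures, unit equations and the Nullstellensatz}
\label{sec.reminders}

From now on we omit the index $v$ whenever the place is fixed.

\subsection*{Mahler measures}
The function $m$ is additive on products. It is invariant under the substitutions
$X\mapsto X^N$ and $X\mapsto\omega X$, for a torsion point $\omega$. For $R\neq0$,
\begin{equation}\label{eq.mean}
 \log\abs{R(0)}\leq m(R)\leq\log\max_{\abs{z_1},\dots,\abs{z_n}\leq1}\abs{R(z)},
\end{equation}
where the maximum is attained at a point of $\C_v^n$. For $y\in G(\C_v)$ and
$\eta\in\C_v^*$, put
\[ R_{y,\eta}(z)=R\big(y_1(1+\eta z_1),\dots,y_n(1+\eta z_n)\big). \]

\begin{lemm}\label{lemm.mahler}
Let $\beta\geq1$. There is $c=c(n,\beta)$ such that every nonzero polynomial $R$ of
total degree at most $\delta$ satisfies:
\begin{enumerate}
\item $\log\abs{R(y)}\leq m(R)+c\delta$, if $\abs{y_l}\leq\beta$ for all $l$;
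\item $m(R_{y,\eta})\geq m(R)-\delta(c+\log\abs\eta^{-1})$, if
$\abs{y_l}\geq\beta^{-1}$ for all $l$ and $\abs\eta\leq1$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $\norm R$ be the largest absolute value of a coefficient of $R$. Then
$\abs{m(R)-\log\norm R}\leq n\delta\log2$; this is Mahler's inequality in the
archimedean case \cite[\S1.6]{BG}, and the left side is zero otherwise. Substituting
for each variable a polynomial of degree at most one in one variable, with
coefficients bounded by $\lambda\geq1$, multiplies $\norm R$ by at most
$(2^{n+1}\lambda)^\delta$. For a), substitute the constants $y_l$. For b), recover
$R$ from $R_{y,\eta}$ by substituting $z_l=X_l/(y_l\eta)-1/\eta$.
\end{proof}

\subsection*{Unit equations}
Let $\Gamma\subset(\C^*)^q$ be a subgroup of rank $r$ and let
$c_1,\dots,c_q\in\C^*$. Evertse, Schlickewei and Schmidt \cite[Theorem~1.1]{ESS}
proved that $c_1u_1+\dots+c_qu_q=1$ has at most $\exp((6q)^{3q}(r+1))$ solutions
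$u\in\Gamma$ for which no nonempty subsum of the left side vanishes.

\begin{lemm}\label{lemm.ess}
There is an integer $M=M(n,s)\geq s$ with the following property. Let
$\mathcal A\subset\Z^n$ have $s$ elements. Let $z_1,\dots,z_M\in G(\C)$ have all
their coordinates in one subgroup of $\C^*$ generated by $n+2$ elements. If the
matrix $(z_i^\alpha)_{i\leq M,\,\alpha\in\mathcal A}$ has rank less than $s$, then
$z_i^{\alpha-\alpha'}=z_j^{\alpha-\alpha'}$ for some $i\neq j$ and some
$\alpha\neq\alpha'$ in $\mathcal A$.
\end{lemm}
\begin{proof}
Put $E=\exp((6s)^{3s}((n+2)s+1))$ and take $M>2^sE$. Let $(c_\alpha)$ be a nonzero
vector with $\sum_\alpha c_\alpha z_i^\alpha=0$ for all $i$. For each $i$, choose a
minimal nonempty subset $J_i$ of its support such that
$\sum_{\alpha\in J_i}c_\alpha z_i^\alpha=0$. It has at least two elements. More than
$E$ indices $i$ share the same set $J_i=J$. Fix $\alpha'\in J$. For each of these
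indices, $(z_i^{\alpha-\alpha'})_{\alpha\in J\setminus\{\alpha'\}}$ solves the
equation $\sum(-c_\alpha/c_{\alpha'})u_\alpha=1$ with no vanishing subsum, in a
fixed group of rank at most $(n+2)s$. Two of these solutions must coincide.
\end{proof}

\subsection*{The arithmetic Nullstellensatz}
The height of an integer polynomial will mean the logarithm of the largest absolute
value of its coefficients.

\begin{prop}[Krick--Pardo--Sombra {\cite[Theorem~1]{KPS}}]\label{prop.kps}
Let $f_1,\dots,f_t$ be integer polynomials in $q$ variables, of degree at most
$\delta$ and height at most $H$, with no common zero in $\C^q$. There are a nonzero
integer $\gamma$ and integer polynomials $g_i$ such that $\gamma=\sum g_if_i$,
$\deg g_i\leq4q\delta^q$, and $\gamma$ and the $g_i$ have height at most
\[ 4q(q+1)\delta^q\big(H+\log t+(q+7)\log(q+1)\,\delta\big). \]
\end{prop}

\section{Approximation of Mahler measures by truncated sums}
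\label{sec.sums}

In this section $P\in\C_v[X_1,\dots,X_n]$ is nonzero. Here and below, $C$ denotes a
positive constant that may depend on $F,d,a,v,P$ and may change from line to line.
The coordinates of the points $x\in\Gamma_N$ satisfy $\log\abs{x_l}=O(1/N)$.

\begin{prop}\label{prop.sums}
Let $N\geq2$.
\begin{enumerate}
\item The polynomial $P$ has at most $\deg(P)N^{n-1}$ zeros in $\Gamma_N$.
\item One has $\sigma_N(P)\leq m(P)+C(\log N)/N$.
\item For every real number $\Lambda\geq\log N$,
\[ \frac1{N^n}\sum_{x\in\Gamma_N}\max(\log\abs{P(x)},-\Lambda)\geq m(P)-C\frac\Lambda N. \]
\end{enumerate}
\end{prop}
\begin{proof}
Assertion a) is the Schwartz--Zippel bound, since $\Gamma_N$ is a product of $n$
sets with $N$ elements each.

The product of the $P(\omega X)$ over the $N$-torsion points $\omega$ of $G$ is
invariant under these points. It is therefore of the form $R_N(X^N)$, where $R_N$
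is a polynomial with
\[ \deg R_N=\deg(P)N^{n-1},\qquad m(R_N)=N^nm(P). \]
For every $t\in\C_v^n$ we have
\begin{equation}\label{eq.norm}
 \prod_{x\in\Gamma_N}P(tx)=R_N(at^N).
\end{equation}

b) Choose $\eta$ with $1/(2N)\leq\abs\eta\leq1/N$. As $z$ runs over the unit
polydisc, the coordinates of $a(1+\eta z)^N$ are bounded independently of $N$. By
\eqref{eq.norm}, \eqref{eq.mean} and Lemma~\ref{lemm.mahler}~a),
\[ \sum_{x\in\Gamma_N}m(P_{x,\eta})=m\big(R_N(a(1+\eta z)^N)\big)\leq N^nm(P)+CN^{n-1}. \]
When $P(x)\neq0$, we use $m(P_{x,\eta})\geq\log\abs{P(x)}$. For the $O(N^{n-1})$
other points, Lemma~\ref{lemm.mahler}~b) gives $m(P_{x,\eta})\geq-C\log N$.
Assertion b) follows.

c) Now choose $\eta$ with $e^{-4\Lambda}/2\leq\abs\eta\leq e^{-4\Lambda}$. By
Lemma~\ref{lemm.mahler}~b) and \eqref{eq.mean}, some $z$ in the unit polydisc
satisfies
\[ \log\abs{R_N(a(1+\eta z))}\geq N^nm(P)-C\Lambda N^{n-1}. \]
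Each equation $t_l^N=1+\eta z_l$ has a root with $\abs{t_l-1}\leq N\abs\eta$. If $v$
is archimedean, take the principal root. Otherwise apply Hensel's lemma at $1$,
noting that $\abs N\geq1/N$ and hence $\abs\eta<\abs N^2$. As
$N\abs\eta\leq e^{-\Lambda}/N$, we obtain for $x\in\Gamma_N$
\[ \abs{P(tx)}\leq\abs{P(x)}+Ce^{-\Lambda}/N\leq(1+C/N)\max(\abs{P(x)},e^{-\Lambda}). \]
Multiply these inequalities and apply \eqref{eq.norm}.
\end{proof}

\begin{coro}\label{coro.weak}
The uniform probability measure on $\Gamma_N$ converges weakly to $\mu_v$.
\end{coro}
\begin{proof}
In the archimedean case this is the convergence of Riemann sums. Let $v$ be finite.
For any $P\neq0$ and large $N$, the function $\max(\log\abs P,-\log N)$ is at most
$m(P)+C/N$ on $\Gamma_N$, and its mean is at least $m(P)-o(1)$. So for every
$\eps>0$, the proportion of points where $\abs{\log\abs P-m(P)}<\eps$ tends to $1$.
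Finitely many conditions of this kind define a basic neighbourhood of the Gauss
point.
\end{proof}

\section{Simultaneous approximation of a divisor by division points}
\label{sec.gap}

We prove Theorem~\ref{theo.gap} after two lemmas.

\begin{lemm}\label{lemm.dirichlet}
Let $\omega_1,\dots,\omega_r$ be $N$-th roots of unity, and let $Q\geq1$ be an
integer with $Q^{r+1}\leq N$. There are $N$-th roots of unity $t,u$, real numbers
$H,H'\geq1$ with $HH'=N/Q$, and integers $p_l,p'_l$ such that
\[ \omega_l=t^{p_l}u^{p'_l},\qquad-H\leq p_l\leq H,\qquad0\leq p'_l\leq H'. \]
\end{lemm}
\begin{proof}
Write $\omega_l=\xi^{b_l}$, where $\xi$ has order $N$. Dirichlet's theorem gives an
integer $q\in[1,Q^r]$ and integers $c_l\in[-N/Q,N/Q]$ with
$c_l\equiv qb_l\pmod N$. Put $g=\gcd(q,N)$. It divides each $c_l$, and
$g\leq Q^r\leq N/Q$. Let $p_l=c_l/g$, and let $q'$ be an inverse of $q/g$ modulo
$N/g$. Then $b_l\equiv q'p_l\pmod{N/g}$, so that
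\[ b_l\equiv q'p_l+p'_lN/g\pmod N\quad\text{with }0\leq p'_l<g. \]
Take $t=\xi^{q'}$, $u=\xi^{N/g}$, $H=N/(Qg)$ and $H'=g$.
\end{proof}

\begin{lemm}\label{lemm.separation}
Suppose that $x^N=a^e$ and $y^N=a^{e'}$, with $1\leq e,e'\leq b$. If
$\nu\in\mathcal N$ and $x^\nu\neq y^\nu$, then
$\abs{x^\nu y^{-\nu}-1}\geq\exp(-Cb)/N$.
\end{lemm}
\begin{proof}
Put $\lambda=x^\nu y^{-\nu}$. Then $\lambda^N=a^{(e-e')\nu}$ is an element of $F$ of
height $O(b)$. If $\lambda^N\neq1$, Liouville's inequality in $F$ gives
\[ \exp(-Cb)\leq\abs{\lambda^N-1}\leq N\max(1,\abs\lambda^N)\abs{\lambda-1}
   \leq N\exp(Cb)\abs{\lambda-1}. \]
Otherwise $\lambda$ is an $N$-th root of unity other than $1$, and
$\abs{\lambda-1}\geq1/N$. At a finite place, this holds because $\lambda-1$
divides $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.gap}]
Let $\mathcal A$ be the set of exponents of $P$, and let $M$ be given by
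Lemma~\ref{lemm.ess}. Put
\[ r=nM,\qquad\kappa=\frac1{(n+6)(r+1)},\qquad
   Q=\lfloor N^{1/(r+1)}\rfloor,\qquad b=\lceil N^\kappa\rceil. \]
No constant below depends on $N$, on the $e_i$ or on the $x_i$.

\medskip
\emph{A monomial parametrization.} ---
Choose $\rho\in\Gamma_N$. The coordinates of $x_i$ are
$x_{i,l}=\rho_l^{e_i}\omega_{i,l}$, with $\omega_{i,l}^N=1$. Applying
Lemma~\ref{lemm.dirichlet} to these $r$ roots of unity, we get
\[ x_{i,l}=\rho_l^{e_i}\,t^{p_{i,l}}\,u^{p'_{i,l}}. \]
We now expand the large exponents in base $b$. Let $w$ and $w'$ be the least
integers with $b^w>H$ and $b^{w'}>H'$. They are positive, and
\begin{equation}\label{eq.digits}
 b^{w+w'}\leq b^2N/Q.
\end{equation}
In particular $w+w'\leq2+1/\kappa$. Introduce variables
\[ Y_1,\dots,Y_n,\quad T_0,\dots,T_{w-1},\quad U_0,\dots,U_{w'-1},\quad W. \]
Their number $q=n+w+w'+1$ is bounded. For an integer $p=\pm\sum_{j<w}c_jb^j$ with
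digits $0\leq c_j<b$, put $T^{[p]}=\prod_jT_j^{\pm c_j}$. Define $U^{[p']}$ in the
same way. The Laurent monomials
\[ Z_{i,l}=Y_l^{e_i}\,T^{[p_{i,l}]}\,U^{[p'_{i,l}]} \]
have all their exponents in $[-b,b]$. Write $Z_i=(Z_{i,1},\dots,Z_{i,n})$.

\medskip
\emph{A system without solutions.} ---
For each subset $I\subset\{1,\dots,M\}$ with $s$ elements, put
$\Delta_I=\det(Z_i^\alpha)_{i\in I,\,\alpha\in\mathcal A}$. Put also
\[ \Theta=\prod_{i<j}\prod_{\nu\in\mathcal N}(Z_i^\nu Z_j^{-\nu}-1), \]
and let $\Pi$ be the product of all the variables except $W$. There is a positive
integer $c$, depending only on $\mathcal A$, such that $\Pi^{cb}\Theta$ and the
$\Pi^{cb}\Delta_I$ are polynomials. Consider the integer polynomials
\begin{equation}\label{eq.system}
\begin{gathered}
 T_{j+1}-T_j^b\quad(0\leq j<w-1),\qquad U_{j+1}-U_j^b\quad(0\leq j<w'-1),\\
 1-W\Pi^{cb+1}\Theta,\qquad\Pi^{cb}\Delta_I\quad(\text{all }I).
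\end{gathered}
\end{equation}
Their number and their coefficients are bounded, and their degrees are $O(b)$.

They have no common zero in $\C^q$. Indeed, at such a zero we would have $\Pi\neq0$
and $\Theta\neq0$. The values of the $Z_{i,l}$ would lie in the group generated by
the $n+2$ values of $Y_1,\dots,Y_n,T_0,U_0$, and the matrix $(Z_i^\alpha)$ would have
rank less than $s$. Lemma~\ref{lemm.ess} would then give $\Theta=0$.

Denote the nonzero polynomials in \eqref{eq.system} by $f_j$. Since $q$ is bounded,
Proposition~\ref{prop.kps} provides an identity
\begin{equation}\label{eq.bezout}
 \gamma=\sum_jg_jf_j,\qquad\gamma\in\Z\setminus\{0\},
\end{equation}
where the $g_j$ are integer polynomials of degree $O(b^q)$, and where $\gamma$ and
the $g_j$ have height $O(b^{q+1})$.

\medskip
\emph{Evaluation at the place $v$.} ---
Let $\mathbf p\in\C_v^q$ be the point given by $Y_l=\rho_l$, $T_j=t^{b^j}$,
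$U_j=u^{b^j}$ and $W=1/(\Pi^{cb+1}\Theta)$. We have $Z_i(\mathbf p)=x_i$, so
$\Theta(\mathbf p)\neq0$ by hypothesis and the last coordinate is defined. Moreover
$\log\abs{\Pi(\mathbf p)}=O(1/N)$. Since $\log N=O(b)$,
Lemma~\ref{lemm.separation} shows that $\abs{W(\mathbf p)}\leq\exp(Cb)$. The other
coordinates of $\mathbf p$ are bounded. Hence, whether $v$ is archimedean or not,
\[ \abs{g_j(\mathbf p)}\leq\exp(Cb^{q+1}),\qquad\abs\gamma\geq\exp(-Cb^{q+1}). \]
All the polynomials \eqref{eq.system} other than the $\Pi^{cb}\Delta_I$ vanish at
$\mathbf p$. By \eqref{eq.bezout}, some $I$ therefore satisfies
\[ \abs{\Delta_I(\mathbf p)}\geq\exp(-Cb^{q+1}). \]
By \eqref{eq.digits} and the choice of $\kappa$,
\[ b^{q+1}=b^{n+2}b^{w+w'}\leq b^{n+4}N/Q=O(N^{1-2\kappa}). \]

Finally, the matrix $(x_i^\alpha)_{i\in I,\,\alpha\in\mathcal A}$ has bounded
entries, and it maps the coefficient vector of $P$ to $(P(x_i))_{i\in I}$. Cramer's
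rule gives $\abs{\Delta_I(\mathbf p)}\leq C\max_i\abs{P(x_i)}$. Thus
$\max_i\abs{P(x_i)}\geq\exp(-CN^{1-2\kappa})$, which exceeds $\exp(-N^{1-\kappa})$
for large $N$.
\end{proof}

\section{Proof of the equidistribution theorems}
\label{sec.equi}

If $P$ is a monomial, then $\log\abs P=m(P)+O(1/N)$ on $\Gamma_N$, and the
assertions about $P$ are clear. So assume that $P\in\C_v[X_1,\dots,X_n]$ has
$s\geq2$ terms. Take $M$, $\kappa$ and $\mathcal N$ as in Theorem~\ref{theo.gap}, and
put $\theta=\kappa/2$.

When the coordinates of $a$ are multiplicatively dependent, different fibres can
contain points with the same value of $x^\nu$. We first isolate these points. Let
$\mathcal N_0$ be the set of $\nu\in\mathcal N$ such that $a^\nu$ is a root of
unity, and let $\tau\geq1$ be a common multiple of the orders of these roots of
unity. For $1\leq j\leq k$, call a point $x\in f^{-k}(a)$ \emph{$j$-old} if
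\[ (x^\nu)^{\tau d^{k-j}}=1\quad\text{for some }\nu\in\mathcal N_0. \]
Call the integer $k$ \emph{$j$-bad} if $f^{-k}(a)$ contains a point $x$ that is not
$j$-old and satisfies
\[ \abs{P(x)}<\exp(-d^{k(1-\theta)}). \]

\begin{lemm}\label{lemm.count}
There is $K_0$ such that, for $K\geq K_0$ and $1\leq j\leq K$, the interval
$[K,(1+\theta)K]$ contains fewer than $Mj$ integers that are $j$-bad.
\end{lemm}
\begin{proof}
Otherwise it contains $j$-bad integers $k_1<\dots<k_M$ with $k_{i+1}-k_i\geq j$.
Choose corresponding points $x_i\in f^{-k_i}(a)$. Put $N=d^{k_M}$ and
$e_i=d^{k_M-k_i}$, so that $x_i^N=a^{e_i}$. Since $k_i\geq(1-\theta)k_M$ and
$(1-\theta)^2\geq1-\kappa$, we have
\[ e_i\leq N^\kappa,\qquad\abs{P(x_i)}<\exp(-N^{1-\kappa}). \]
For $K_0$ large, independently of $j$, Theorem~\ref{theo.gap} now gives $i<i'$ and
$\nu\in\mathcal N$ with $x_i^\nu=x_{i'}^\nu$. Taking $N$-th powers, we find
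$(a^\nu)^{e_i-e_{i'}}=1$, so $\nu\in\mathcal N_0$. Then
\[ (x_{i'}^\nu)^{\tau d^{k_i}}=(x_i^\nu)^{\tau d^{k_i}}=(a^\nu)^\tau=1. \]
As $k_i\leq k_{i'}-j$, the point $x_{i'}$ is $j$-old, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.indep}]
Here $\mathcal N_0$ is empty, so no point is old. The interval $[K,2K]$ is covered
by $\lceil1/\theta\rceil$ intervals $[K',(1+\theta)K']$ with $K'\geq K$. For
$K\geq K_0$ it therefore contains at most $B=M\lceil1/\theta\rceil$ integers that are
$1$-bad. For every other $k$, the pointwise bound holds by definition. The estimate
for $\sigma_N(P)$ follows from Proposition~\ref{prop.sums}~b) and~c), with
$\Lambda=N^{1-\theta}$.
\end{proof}

Return to an arbitrary point $a$, and assume from now on that $P$ has coefficients
in $F$. Put $\delta_k=\abs{\sigma_{d^k}(P)-m(P)}$.

\begin{lemm}\label{lemm.error}
The sequence $(\delta_k)$ is bounded. If $k$ is large enough, $1\leq j\leq k$ and $k$
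is not $j$-bad, then $\delta_k\leq C(d^{-\theta k}+d^{-j})$, with $C$ independent of
$j$ and $k$.
\end{lemm}
\begin{proof}
Put $N=d^k$. The points of $\Gamma_N$ have height at most $h(a)$, so the numbers
$P(x)$ have bounded height. Apply Liouville's inequality to each Galois orbit. For
every subset $\Omega\subset\Gamma_N$ that is stable under
$\operatorname{Gal}(\overline F/F)$ and contains no zero of $P$, we get
\begin{equation}\label{eq.liouville}
 \sum_{x\in\Omega}\log^+\abs{P(x)}^{-1}\leq n_v^{-1}\sum_{x\in\Omega}h(P(x))\leq C\,\#\Omega .
\end{equation}
In particular $\sigma_N(P)\geq-C$. With Proposition~\ref{prop.sums}~b), this proves
the first assertion.

Now let $\Omega$ be the set of $j$-old points at which $P$ does not vanish. It is
Galois stable. Given $\nu\in\mathcal N_0$, choose $l$ with $\nu_l\neq0$. Once the other
coordinates of $x$ are fixed, the equation $(x^\nu)^{\tau d^{k-j}}=1$ leaves
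$O(d^{k-j})$ values for $x_l$. Hence $\#\Omega\leq Cd^{-j}N^n$.

Put $\Lambda=N^{1-\theta}$. If $k$ is not $j$-bad, every point with
$0<\abs{P(x)}<e^{-\Lambda}$ belongs to $\Omega$. Therefore
\[ N^n\sigma_N(P)\geq\sum_{x\in\Gamma_N}\max(\log\abs{P(x)},-\Lambda)
   -\sum_{x\in\Omega}\log^+\abs{P(x)}^{-1}. \]
Proposition~\ref{prop.sums}~c) and \eqref{eq.liouville} give
$\sigma_N(P)\geq m(P)-C(N^{-\theta}+d^{-j})$. The upper bound comes again from
Proposition~\ref{prop.sums}~b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.main}]
a) Let $K$ be a large integer and let $J$ be the set of integers in
$[K,(1+\theta)K]$. For $k\in J$, let $j(k)$ be the least $j\in\{1,\dots,K\}$ such that
$k$ is $j$-bad; put $j(k)=K+1$ if there is none. Lemma~\ref{lemm.error} gives
\[ \delta_k\leq C\big(d^{-\theta k}+d^{1-j(k)}\big), \]
its first assertion being used when $j(k)=1$. By Lemma~\ref{lemm.count}, each value
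$j\leq K$ is taken fewer than $Mj$ times. Hence
\[ \sum_{k\in J}\delta_k\leq C\Big(\sum_{k\geq1}d^{-\theta k}+M\sum_{j\geq1}jd^{1-j}
   +(K+1)d^{-K}\Big), \]
which is bounded independently of $K$. The integers between a fixed large bound and
$K$ are covered by $O(\log K)$ sets of this form. This proves a).

b) The pairs $(P,v)$ form a countable set. Enumerate them, and let $\delta^{(i)}_k$
be the error attached to the $i$-th pair. By a), there are $C_i>0$ with
$\sum_{k\leq K}\delta^{(i)}_k\leq C_i\log(K+1)$ for all $K\geq1$. Put
\[ \eps_k=\sum_{i\geq1}\frac{\delta^{(i)}_k}{2^iC_i},\qquad
   \mathcal E=\Big\{k\geq1:\eps_k>\frac1{\log(k+1)}\Big\}. \]
Since $\sum_{k\leq K}\eps_k\leq\log(K+1)$, the set $\mathcal E$ has at most
$(\log(K+1))^2$ elements in $[1,K]$. Outside $\mathcal E$, each sequence
$(\delta^{(i)}_k)_k$ tends to $0$.

Fix $D$, with affine equation $P$, and fix $v$. Let $\lambda_k$ be the uniform
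probability measure on $f^{-k}(a)\setminus D$. By Proposition~\ref{prop.sums}~a),
this set has $(1+o(1))d^{kn}$ elements, so $\lambda_k\to\mu_v$ by
Corollary~\ref{coro.weak}. For $k\notin\mathcal E$, we also have
\[ \int g_D\,d\lambda_k\longrightarrow-m(P)=\int g_D\,d\mu_v . \]
The function $g_D$ is bounded below, so $\abs\phi\leq\psi$ for some function
$\psi=c(g_D+c')$. We conclude with \cite[lemme~6.3]{CT}, which says the following. If
probability measures $\lambda_k$ on a compact space converge to $\mu$, if $\phi$ and
$\psi$ are measurable and continuous $\mu$-almost everywhere with
$\abs\phi\leq\psi$, and if $\int\psi\,d\lambda_k\to\int\psi\,d\mu<\infty$, then
$\int\phi\,d\lambda_k\to\int\phi\,d\mu$.
\end{proof}

\section{Integral points in backward orbits}
\label{sec.int}

\begin{proof}[Proof of Corollary~\ref{coro.int}]
Enlarge $S$ so that $m_v(P)=0$ for $v\notin S$. The integers that are exceptional in
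Theorem~\ref{theo.indep} for some $v\in S$ number $O(\log K)$ up to $K$. Suppose that,
for infinitely many other integers $k$, the fibre $f^{-k}(a)$ contains a Galois orbit
$\Omega_k$ on which $P$ takes $S$-unit values. We derive a contradiction, taking all
limits along these integers.

As the coordinates of $a$ are independent, Kummer theory gives $c>0$ such that
$[F(x):F]\geq cN^n$ for all $N$ and all $x\in\Gamma_N$; see \cite{PS}. Thus
$\#\Omega_k\geq cd^{kn}$. By Proposition~\ref{prop.sums}~a), the orbits $\Omega_k$
form a generic sequence. Their heights tend to $0$, so they equidistribute towards
$\mu_v$ \cite{Yuan}.

Fix $v\in S$ and $\Lambda>0$. Write $\log\abs P_v=\psi_\Lambda-r_\Lambda$, where
$\psi_\Lambda=\max(\log\abs P_v,-\Lambda)$ and $r_\Lambda\geq0$. The function
$\psi_\Lambda$ is continuous on a compact set containing all the fibres. Its means
over $\Omega_k$ and over $f^{-k}(a)$ thus both tend to $m_v(P)+\eps_\Lambda$, where
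$\eps_\Lambda=\int r_\Lambda\,d\mu_v$. By Theorem~\ref{theo.indep}, the mean of
$r_\Lambda$ over $f^{-k}(a)$ tends to $\eps_\Lambda$. Its mean over $\Omega_k$ is at
most $1/c$ times as large. Since $\eps_\Lambda\to0$ as $\Lambda\to\infty$, we obtain
\[ \liminf_k\frac1{\#\Omega_k}\sum_{x\in\Omega_k}\log\abs{P(x)}_v\geq m_v(P). \]
Multiply by $n_v$ and sum over $v\in S$. The product formula gives $0\geq h(D)$,
contrary to the hypothesis.
\end{proof}

The proof of Theorem~\ref{theo.ih} is a descent of Chevalley--Weil type along the
cover $Y^\ell=P(X)$. Put $L_k=\Q(e^{2\pi i/(\ell d^k)})$ for $k\geq2$, and
$L=\bigcup_kL_k$. We use two known theorems.
\begin{itemize}
\item \emph{Washington \cite{Washington} and Friedman \cite{Friedman}.} As
$\ell\nmid d$, the $\ell$-part of the class number of $L_k$ is bounded independently
of $k$.
\item \emph{Dvornicich and Zannier \cite{DZ}, in the form of
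\cite[Theorem~2.1]{Zannier}.} Let $E$ be a number field, and let $E^c$ be obtained
from it by adjoining all roots of unity. Let $\pi$ be a cover of $G$ defined over $E$
whose pullback by $X\mapsto X^e$ is geometrically irreducible for every $e\geq1$. Then
the points above a torsion point $\zeta$ have degree $\deg\pi$ over $E^c$, for all
$\zeta$ outside a finite union of proper torsion cosets.
\end{itemize}
We also need a classical trace argument, familiar from \cite{Washington}.

\begin{lemm}\label{lemm.trace}
For $\zeta\in\bigcup_kf^{-k}(1)$ outside a finite union of proper algebraic
subgroups of $G$, the number $R(\zeta)$ is a unit at every place above $\ell$.
\end{lemm}
\begin{proof}
Let $q>1$ be a power of $\ell$ with $q\equiv1\pmod{d^2}$. For each prime $p\mid d$ and
each $i\geq1$, the integers $(q^i-1)/(q-1)$ and $i$ have the same $p$-adic valuation.
Let $\xi\in\overline\FF_\ell^{\,*}$ have order dividing a power of $d$, and let $e$ be
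the order of $\xi^{q-1}$. Then $\xi\in\FF_{q^i}$ if and only if $e\mid i$. So the
minimal polynomial of $\xi$ over $\FF_q$ is $X^e-\xi^e$. Its degree is prime to
$\ell$, and $\xi$ has trace zero unless it lies in $\FF_q$.

Suppose that $R(\zeta)$ reduces to $0$ at a place above $\ell$. Divide this relation
by one of its nonzero terms, with exponent $\alpha'$, and take the trace from
$\FF_q(\bar\zeta)$ to $\FF_q$. The term $1$ has nonzero trace. Hence
$\bar\zeta^{\alpha-\alpha'}\in\FF_q$ for some other exponent $\alpha$ of $R$.
Reduction is injective on roots of unity of order prime to $\ell$, so
$\zeta^{(q-1)(\alpha-\alpha')}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.ih}]
Let $\Sigma$ be the set of primes in $S$ other than $\ell$. Let $V_k$ be the subgroup
of $L_k^*/L_k^{*\ell}$ formed by the classes of those $u$ for which
$L_k(u^{1/\ell})/L_k$ is unramified outside $\Sigma$. The field $L_k$ is totally
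imaginary, and the ramification above $\Sigma$ is tame. By Kummer theory and class
field theory, $\dim_{\FF_\ell}V_k$ is therefore at most the $\ell$-rank of the class
group of $L_k$ plus the number of primes of $L_k$ above $\Sigma$.

The first term is bounded by the theorem of Washington and Friedman. The second is
bounded because a prime $p'$ topologically generates an open subgroup of
$\prod_{p\mid d,\,p\neq p'}\Z_p^*$. The images of the $V_k$ in $L^*/L^{*\ell}$ form an
increasing sequence of subspaces of bounded dimension, so their union is finite.
Choose a number field $E$ containing $\ell$-th roots of representatives of this finite
set. Every element of every $V_k$ becomes an $\ell$-th power in $E^c$.

Let $\zeta\in f^{-k}(1)$, with $k\geq2$, lie outside the subgroups of
Lemma~\ref{lemm.trace}, and suppose that $u=P(\zeta)$ is an $S$-unit. We claim that the
class of $u$ lies in $V_k$. Only the places above $\ell$ need to be checked. At such a
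place, $u=R(\zeta)^\ell(1+\ell^2c)$ with $c$ integral. After subtracting $1$ and
dividing by $\ell^2$, the equation $(1+\ell y)^\ell=1+\ell^2c$ reduces to $y=\bar c$ if
$\ell$ is odd, and to $y^2+y=\bar c$ if $\ell=2$. By Hensel's lemma, it has a solution
in an unramified extension. This proves the claim, and hence $P(\zeta)$ is an
$\ell$-th power in $E^c$.

The maps $X\mapsto X^e$ are \'etale and surjective, so each $P(X^e)$ defines a nonzero
reduced divisor on $G$. Thus $Y^\ell-P(X^e)$ is geometrically irreducible. The theorem
of Dvornicich and Zannier now confines $\zeta$ to a finite union of proper torsion
cosets.
\end{proof}

\section{Exceptional iterates for certain complex divisors}
\label{sec.non}

Theorem~\ref{theo.indep} allows arbitrary coefficients in $\C_v$. In that generality,
its set of exceptional iterates can be infinite.

\begin{prop}
Let $n=2$, let $a\in G(F)$ and let $v$ be archimedean. For all $c$ in a dense
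$G_\delta$ subset of the disc $\abs c<2$,
\[ \liminf_{k\to\infty}\sigma_{d^k,v}(X_1+X_2-c)=-\infty . \]
\end{prop}
\begin{proof}
Let $\mathcal U_K$ be the set of $c$ in the disc such that
\[ 0<\abs{x_1+x_2-c}<\exp(-kd^{2k}) \]
for some $k\geq K$ and some $(x_1,x_2)\in f^{-k}(a)$. This set is open. It is dense,
because every point of the disc is a sum of two numbers of modulus $1$, and the fibres
$f^{-k}(a)$ accumulate at every point of the compact torus. By Baire's theorem,
$\bigcap_K\mathcal U_K$ is dense. For $c$ in this intersection, the function
$\log\abs{X_1+X_2-c}$ is bounded above on the union of the fibres. Its average over
$f^{-k}(a)$ is therefore at most $C-k$ for infinitely many $k$.
\end{proof}

For $a=(2,3)$ and such a number $c$, the averages are unbounded. By
Theorem~\ref{theo.indep}, they nevertheless converge exponentially fast to the Mahler
measure once a bounded number of iterates is removed from each interval $[K,2K]$.

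\end{document}
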